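\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\pf}[1]{\medskip\noindent{\em Proof of #1}\par\nobreak}

\begin{document}
\title{On the Non-additivity of Wyner-Ziv Source Coding with Quantum Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider lossy coding of a classical memoryless source when the decoder holds quantum side information. Luo and Devetak gave a multi-letter expression for the rate-distortion function and asked whether a single-letter one exists. We show that no additive expression, of the kind known for classical degraded side informations, can exist, because the operational rate-distortion function is itself not additive. The violation is the largest possible: two independent sources can be encoded together at essentially the rate that each of them requires alone. It is further shown that (1) for any block length, the Luo-Devetak expression can be arbitrarily large while the true rate is arbitrarily small, and (2) there is a single finite source for which this expression is strictly suboptimal at every block length. The non-additivity rests on two converse bounds that hold for arbitrary codes. They show that weak pure states and strong noisy states are resources neither of which can replace the other.
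\end{abstract}

\section{Introduction}

Wyner and Ziv \cite{WZ} found the smallest rate at which a source can be described to a decoder that observes correlated side information. Their theorem was extended to several decoders with degraded side informations by Heegard and Berger \cite{HB}, to two-stage progressive coding by Steinberg and Merhav \cite{SM}, and to any number of stages by Tian and Diggavi \cite{TD}. These results have two things in common. The optimal code quantizes with a memoryless test channel and then bins. The answer is also {\em additive}: nothing is gained by encoding independent sources together. Both facts come from one step in the converse, in which the message and the side information at all other times are collected into an auxiliary random variable.

How far this picture extends is a basic question. With classical side information, a gain from joint encoding needs more than one decoder, as in Watanabe's product source with mismatched side informations \cite{Wat}. The other natural direction is to keep a single decoder and let its side information be a quantum system, while the source, the message and the reconstruction stay classical. For lossless coding the picture survives, as shown by Devetak and Winter \cite{DW}. For lossy coding, Luo and Devetak \cite{LD} characterized the rate-distortion function as a limit of quantize-and-bin rates over growing blocks. They also gave a single-letter lower bound, and left open whether the function itself has a single-letter form. Later solutions changed the model, by requiring the decoder to leave its side information undisturbed \cite{DHWW} or by supplying unlimited entanglement \cite{KW}. To our knowledge the original question has remained open.

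In this work we show that both features of the classical theory fail, already with one stage. The main result is a pair of independent sources, each requiring a rate of almost $r$, which can be encoded together at rate $r$. This is a statement about optimal codes and not about a particular formula, so it excludes every additive characterization. In this respect it resembles the superactivation of quantum capacity \cite{SY}. We then show that quantizing and binning blocks of any fixed length can lose an unbounded factor, and that for one fixed source no finite length is optimal.

The idea is the following. The first source comes with pure states that carry almost no information, and its decoder faces a task that tolerates errors but needs strong states. The second comes with strong but noisy states, and its decoder faces a task that tolerates almost no errors. Each decoder thus holds what the other needs. A joint encoder pairs up equal letters of the two sources, and the decoder exchanges the states within each pair. Most of the work lies in proving that no code, however long, lets either source help itself.

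The two tasks have earlier origins. State exclusion was used to separate quantum from classical communication by Perry, Jain and Oppenheim \cite{PJO} and by Havl\'{\i}\v{c}ek and Barrett \cite{HaB}, and the exclusion threshold that we use appears in \cite{JRS}. The other task exploits the contextuality of Pauli measurements; see \cite{Ban} for related bounds on classical strategies and \cite{ZKGG} for the fourth moments of stabilizer states. That noisy states cannot stand in for pure ones is close in spirit to \cite{Mar}. All facts needed about the two tasks are proved here.

Section 2 sets up the problem. Section 3 states the three theorems and derives the third from the first. The two sources of the main result are constructed in Section 4, and the unbounded loss of block codes is shown in Section 5. Section 6 concludes the paper. The two converse proofs, and a reduction used throughout, are in the appendices.

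\section{Notation and Problem Statement}

Logarithms are to base 2, $h_b$ is the binary entropy function, and $I_M=\{1,\ldots,M\}$. Entropies of quantum systems are von Neumann entropies. We use the chain rule, data processing and the quantum Pinsker inequality as found in \cite{Wilde}. A measurement is a family of positive operators that sum to the identity.

\begin{definition}
A source $\cS$ consists of a random variable $X$ on a finite set $\mathcal{X}$, states $\{\rho_x\}$ of a finite-dimensional system $B$, and a distortion measure $d:\mathcal{X}\times\hat{\mathcal{X}}\to[0,\infty)$ with $\hat{\mathcal{X}}$ finite. Every letter is assumed to have a reconstruction of zero distortion.
\end{definition}

The encoder observes independent copies $X^n$. The decoder holds $B^n$, which is in the state $\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$ when $X^n=x^n$. Commuting states give the classical Wyner-Ziv problem.

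\begin{definition}
An $(n,M,D)$ code consists of an encoder $\mathcal{X}^n\to I_M$ and, for each message, a measurement on $B^n$ with outcome $\hat X^n$, such that $\frac1n\sum_i\Expt d(X_i,\hat X_i)\le D$. The rate-distortion function $R_\cS(D)$ is the least $R$ such that, for every $\epsilon>0$ and all large $n$, there is an $(n,M,D+\epsilon)$ code with $\frac1n\log M\le R+\epsilon$.
\end{definition}

The function $R_\cS$ is convex, non-increasing and continuous on $[0,\infty)$, and it vanishes for large $D$. The product $\cS_1\otimes\cS_2$ consists of the two sources taken independently, with distortion measure $d_1+d_2$.

The quantize-and-bin rate on blocks of length $\ell$ is
\begin{equation}
R^{(\ell)}_\cS(D)=\frac1\ell\inf I(X^\ell;U|B^\ell).
\end{equation}
The infimum is over finite random variables $U$ generated from $X^\ell$, and measurements on $B^\ell$ depending on $U$, whose per-letter distortion is at most $D$. The theorem of Luo and Devetak \cite[Section 4.2]{LD} states that\footnote{It is stated there with $\hat{\mathcal{X}}=\mathcal{X}$. The general case follows by padding the alphabets with letters of zero probability and duplicate reconstructions.}
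\begin{equation}\label{eq:LD}
R_\cS(D)=\inf_{\ell\ge1} R^{(\ell)}_\cS(D).
\end{equation}
Since $U$ is generated from $X^\ell$,
\begin{equation}\label{eq:bin}
I(X^\ell;U|B^\ell)=I(X^\ell;U)-I(U;B^\ell)\ge I(X^\ell;U)-\ell I(X;B).
\end{equation}

Our examples are easiest to describe if the decoder may be asked a question that the encoder does not see.

\begin{definition}
A source with queries has in addition a finite random variable $Y$, independent of $(X,B)$ and observed only by the decoder. The set of allowed reconstructions may depend on $y$, and the distortion is $d(x,y,\hat x)$. Every pair $(x,y)$ has a reconstruction of zero distortion. Codes and $R^{(\ell)}_\cS$ are defined as before, with measurements that also depend on the i.i.d. queries.
\end{definition}

The next lemma, proved in Appendix A, removes the queries. All our theorems are about ordinary sources in the sense of Definition 1.

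\begin{lemma}\label{lem:query}
For every source with queries $\cS$ and every $\eta>0$, there is an ordinary source $\cS'$ such that
\[
R^{(\ell)}_{\cS'}(D)\ge R^{(\ell)}_{\cS}(D+\eta)\qquad\text{for all }\ell\text{ and }D\ge0.
\]
Every code for $\cS$, or for a product of two such sources, gives a code with the same rate and distortion for $\cS'$, or for the corresponding product.
\end{lemma}

We use Fano's inequality in the following form. If an event has probability $p$ under the joint law of $(A,A')$, and at most $\theta\le1$ under the product of the marginals, then
\begin{equation}\label{eq:fano}
I(A;A')\ge p\log(1/\theta)-1.
\end{equation}
In particular, let $X$ be uniform on $I_Q$ and let $\mu_s(U)$ be the $s$-th largest posterior probability of $X$ given $U$. The posterior mass outside the $s$ most likely letters is at most $Q\mu_s(U)$, so
\begin{equation}\label{eq:top}
I(X;U)\ge\big(1-Q\,\Expt\mu_s(U)\big)\log(Q/s)-1.
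\end{equation}

\section{The Failure of Additivity and of Finite-letter Coding}

When the side informations are classical, $R_\cS=R^{(1)}_\cS$, and
\begin{equation}\label{eq:add}
R_{\cS_1\otimes\cS_2}(D)=\min_{D_1+D_2=D}\big[R_{\cS_1}(D_1)+R_{\cS_2}(D_2)\big].
\end{equation}
This follows from the identity
\[
I(X_1X_2;U|B_1B_2)=I(X_1;UB_2|B_1)+I(X_2;UX_1B_1|B_2).
\]
The identity remains true for quantum systems, but $(U,B_2)$ is then no longer a variable that a classical encoder can convey. Our main result shows that the obstacle is real.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there exist sources $\cS_1,\cS_2$, a distortion $D>0$ and a number $r\ge1/\gamma$ such that
\[
R_{\cS_1}(D)\ge(1-\gamma)r,\qquad R_{\cS_2}(D)\ge(1-\gamma)r,\qquad R_{\cS_1\otimes\cS_2}(D)\le r.
\]
\end{theorem}

The right side of (\ref{eq:add}) is thus at least $2(1-\gamma)$ times the left side. Hence no expression that satisfies (\ref{eq:add}), whatever its auxiliary systems, equals $R_\cS$ for all sources.

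\paragraph*{Remark 1} The factor two cannot be improved. A code for $\cS_1\otimes\cS_2$ becomes a code for $\cS_1$ if we fix the best realization of the second source and let the decoder prepare its states. Thus $R_{\cS_1\otimes\cS_2}(D)\ge\max_jR_{\cS_j}(D)$ always holds.

\medskip
The next two theorems concern the expression (\ref{eq:LD}) itself.

\begin{theorem}\label{thm:gap}
For every integer $\ell_0$ and every $A>0$ there exist a source $\cS$ and $D>0$ such that $R_\cS(D)\le1/A$, while $R^{(\ell)}_\cS(D)\ge A$ for all $\ell\le\ell_0$.
\end{theorem}

\begin{theorem}\label{thm:never}
There exist a source $\cS$ and a distortion $D$ such that $R^{(\ell)}_\cS(D)>R_\cS(D)$ for every $\ell$.
\end{theorem}

\paragraph*{Remark 2} Consider the $N$-stage system of \cite{TD} with degraded quantum side informations, each obtained from the next through a quantum channel. It reduces to our problem when the first $N-1$ distortion constraints are vacuous. The three theorems therefore show, for every $N$, that the characterization in \cite{TD} has no additive quantum counterpart, and that its quantize-and-bin form is not optimal on any fixed block length.

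\pf{Theorem \ref{thm:never}}
Take $\cS_1,\cS_2$ and $D$ from Theorem \ref{thm:main} with $\gamma=1/4$. The right side of (\ref{eq:add}) is convex and non-increasing in the distortion. Let $-\lambda$ be the slope of a supporting line at $D$, and for any source put $F(\cS)=\min_{D'\ge0}[R_\cS(D')+\lambda D']$. Since (\ref{eq:add}) fails at $D$,
\[
\Delta=F(\cS_1)+F(\cS_2)-F(\cS_1\otimes\cS_2)>0.
\]
By the definition of a code, $F$ is subadditive under products and $F(\cS^{\otimes\ell})=\ell F(\cS)$.

Let $\cS$ emit a letter of $\cS_T$, where $T$ is uniform on $\{1,2\}$ and is included in both the source letter and the side information. The reconstruction is a pair, of which only component $T$ is judged. Pairing the letters of the two kinds and using a code for the product gives $F(\cS)\le\frac12F(\cS_1\otimes\cS_2)$.

Now take any $U$ and decoder for $\ell$ letters of $\cS$. Given $T^\ell=\tau$, they form a one-letter scheme for $\cS_\tau=\cS_{\tau_1}\otimes\cdots\otimes\cS_{\tau_\ell}$. By (\ref{eq:LD}), for every $D'$,
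\[
\ell\big[R^{(\ell)}_\cS(D')+\lambda D'\big]\ge2^{-\ell}\sum_\tau F(\cS_\tau).
\]
Pair each $\tau$ with its complement $\bar\tau$. Subadditivity gives $F(\cS_\tau)+F(\cS_{\bar\tau})\ge\ell F(\cS_1\otimes\cS_2)$, and for the two constant sequences the excess is exactly $\ell\Delta$. Therefore $R^{(\ell)}_\cS(D')+\lambda D'\ge F(\cS)+2^{-\ell}\Delta$. At a distortion $D'$ that attains $F(\cS)$, this reads $R^{(\ell)}_\cS(D')\ge R_\cS(D')+2^{-\ell}\Delta$. \hfill$\square$

\section{Two Sources at the Rate of One}

In both sources the letter $X$ is uniform on $I_Q$. We first describe two families of states, together with the task that each family solves.

\subsection{Weak pure states and the exclusion task}

For $0<t<1$ and orthonormal vectors $\ket0,\ket1,\ldots,\ket Q$, let
\begin{equation}\label{eq:psi}
\ket{\psi_x}=\sqrt{1-t}\,\ket0+\sqrt t\,\ket x,\qquad x\in I_Q.
\end{equation}
Distinct states have inner product $1-t$. Dephasing the average state does not decrease its entropy, so
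\begin{equation}\label{eq:chi}
\chi:=H\Big(\frac1Q\sum_x\ket{\psi_x}\bra{\psi_x}\Big)\le h_b(t)+t\log Q .
\end{equation}
In the {\em exclusion task}, the query is a uniformly chosen set $y$ of $s$ letters, and the decoder must name an element of $y$ that differs from $X$. The following facts are known \cite{JRS}, and we include the short proof.

\begin{lemma}\label{lem:excl}
Let $y$ be a set of $s\ge3$ letters.
\begin{enumerate}
\item If $t=1/(s-1)$, some measurement $\{\Lambda_a\}_{a\in y}$ has $\bra{\psi_a}\Lambda_a\ket{\psi_a}=0$ for all $a\in y$.
\item If $s=3$ and $t<1/2$, there is $c(t)>0$ such that every measurement $\{\Lambda_a\}_{a\in y}$ has $\sum_{a\in y}\bra{\psi_a}\Lambda_a\ket{\psi_a}\ge c(t)$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{lem:excl}}
For the first part, the vectors $(s-1)^{-1/2}\sum_{a\in y\setminus\{x\}}\ket a$, $x\in y$, have the same inner products as the $\psi_x$. Map the one family to the other by an isometry and measure $a$.

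For the second part, by compactness and symmetry it suffices to rule out a zero sum. Write $p_x(a)=\bra{\psi_x}\Lambda_a\ket{\psi_x}$ and suppose that all $p_a(a)$ vanish. If $y=\{x,x',a\}$, the Cauchy-Schwarz inequality gives $1-t\le\sqrt{p_x(a)p_{x'}(a)}\le\frac12[p_x(a)+p_{x'}(a)]$. Summing over the three choices of $a$ gives $3(1-t)\le3/2$, a contradiction. \hfill$\square$

\subsection{Strong noisy states and the sign task}

Let $k\ge3$, $q=2^k$, and $V=\mathbb{F}_2^{2k}$ with its symplectic form $[u,v]$. Let $P_v$, $v\in V$, be the Hermitian Pauli operators on $k$ qubits. Thus $P_0=I$, the product $P_uP_v=(-1)^{[u,v]}P_vP_u$ is a multiple of $P_{u+v}$, and $\Tr P_uP_v$ equals $q$ if $u=v$ and zero otherwise. Put $\cP=\{\pm P_v:v\ne0\}$.

A {\em context} is a maximal isotropic subspace $C\subset V$. The operators $P_v$, $v\in C$, have a unique common eigenbasis, which we call the basis of $C$. For a vector $\varphi$ in this basis, $\bra\varphi P_v\ket\varphi$ is $\pm1$ if $v\in C$ and is zero otherwise. A uniformly chosen context contains a given nonzero $v$ with probability $1/(q+1)$.

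A {\em rule} selects, possibly at random, a vector $\varphi$ from the basis of each context. Its {\em score} on $P\in\cP$ is
\[
f(P)=(q+1)\,\Expt\bra\varphi P\ket\varphi\in[-1,1],
\]
where the context is uniform. No rule scores well on more than a small fraction of $\cP$.

\begin{lemma}\label{lem:pauli}
Every rule satisfies $\frac1{|\cP|}\sum_{P\in\cP}f(P)^2\le5/\sqrt q$.
\end{lemma}

Now fix $0<\beta\le1/4$ and set
\begin{equation}\label{eq:par}
k=\lceil16/\beta^3\rceil,\qquad K=\Big\lceil\frac{8\log Q}{\beta k}\Big\rceil,\qquad L=K|\cP|.
\end{equation}
The next lemma spreads a source letter over $K$ Pauli operators, so that a classical strategy can succeed only on a short list of letters. Both lemmas are proved in Appendix B.

\begin{lemma}\label{lem:hash}
For $Q\ge3$ there are maps $h_1,\ldots,h_K:I_Q\to\cP$ such that, for any $K$ rules with scores $f_1,\ldots,f_K$, fewer than $L$ letters $x$ satisfy $\frac1K\sum_jf_j(h_j(x))>2\beta$.
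\end{lemma}

Fix such maps, and define
\begin{equation}\label{eq:sigma}
\sigma_x=\bigotimes_{j=1}^K\tau(h_j(x)),\qquad \tau(P)=\frac{I+(1-\beta)P}{q}.
\end{equation}
In the {\em sign task}, the query is a uniformly chosen pair $(j,C)$ of an index and a context. The decoder must name a vector $\varphi$ in the basis of $C$. The distortion is $q+1$ if $h_j(x)\varphi=-\varphi$, and zero otherwise. Measuring the $j$-th factor of $\sigma_x$ in the basis of $C$ gives expected distortion $\beta/2$, for every $x$.

\subsection{The two sources and the joint code}

Let $Q$ be large, $s=\lceil(\log Q)^2\rceil$ and $t=1/(s-1)$. We give each task the wrong states.
\begin{itemize}
\item Source $\cS_1$ has side information $\psi_x$ and the sign task.
\item Source $\cS_2$ has side information $\sigma_x$ and the exclusion task. The distortion is $\Gamma=sQ\binom Qs$ if the decoder names $x$, and zero otherwise.
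\end{itemize}
The following two bounds are the core of the paper. They are proved in Appendices B and C.

\begin{lemma}\label{lem:one}
If $Q\ge L$, then $R^{(n)}_{\cS_1}(D)\ge(1-4D-4\sqrt\chi)\log(Q/L)-1-\chi$ for every $n$.
\end{lemma}

\begin{lemma}\label{lem:two}
For every $n$, $R^{(n)}_{\cS_2}(D)\ge(1-D)\log(Q/s)-1-2K/\beta$.
\end{lemma}

\pf{Theorem \ref{thm:main}}
We first construct the joint code. Let $x^n$ and $\tilde x^n$ be blocks of the two sources, and let $\delta$ be the total variation distance between their types. Some rearrangement of $\tilde x^n$ agrees with $x^n$ in all but $n\delta$ places. A uniformly chosen permutation produces this rearrangement with probability at least $Q^{-n}$. Hence $\lceil3nQ^n\ln Q\rceil$ independent permutations all miss it with probability at most $Q^{-3n}$. There are $Q^{2n}$ pairs of blocks, so one list of this size works for all of them. Its rate tends to $\log Q$.

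The encoder sends the index of a permutation $\pi$ in the list with $\tilde x_{\pi(i)}=x_i$ for all but $n\delta$ indices $i$. For each $i$, the decoder answers query $i$ of the first source by measuring system $\pi(i)$ of the second. It answers query $\pi(i)$ of the second source by measuring system $i$ of the first. Each system is measured once, and the queries are independent of $\pi$. When $\tilde x_{\pi(i)}=x_i$, the two expected distortions are $\beta/2$ and, by Lemma \ref{lem:excl}, zero. The distortions are bounded and $\Expt\delta\to0$. Thus rate $\log Q$ achieves total distortion $\beta/2$.

Now let $Q\to\infty$ with $\beta$ fixed. Then $\chi\to0$ by (\ref{eq:chi}), and $\log L$ and $\log s$ are $O(\log\log Q)$. By (\ref{eq:par}), $2K/\beta\le\beta\log Q+2/\beta$. For large $Q$, Lemmas \ref{lem:one} and \ref{lem:two} therefore give
\[
R^{(n)}_{\cS_j}(\beta)\ge(1-5\beta)\log Q\qquad\text{for }j=1,2\text{ and all }n.
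\]
Apply Lemma \ref{lem:query} to both sources with $\eta=\beta/2$, and use (\ref{eq:LD}). The resulting ordinary sources satisfy the theorem with $D=\beta/2$ and $r=\log Q$, provided that $5\beta\le\gamma$ and $\log Q\ge1/\gamma$. \hfill$\square$

\section{The Equiangular Source and a Long Parity Check}

Theorem \ref{thm:gap} uses the states (\ref{eq:psi}) just below the threshold for excluding one of three letters. A single parity check, however long, then supplies the small amount that is missing. The way we combine states across the check is the check-node operation of \cite{Renes}, taken over $\mathbb{Z}_Q$.

\pf{Theorem \ref{thm:gap}}
Choose $Q\ge3$ with $\frac12\log Q-5\ge A\ell_0$, and then $m\ge2$ with $(\log Q)/m\le1/A$. Put $\nu=(4Q)^{-(m-1)}$ and define $t$ by $(1-t)(1-\nu)=1/2$, so that $1/4\le t<1/2$. Let $X$ be uniform on $\mathbb{Z}_Q$, with side information $\psi_x$. With probability $1-\alpha$ the query is null and causes no distortion. Otherwise it is an exclusion query with $s=3$, and naming $X$ costs $1/\alpha$. Call this source $\cS$. We choose $\alpha$ last.

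\medskip\noindent{\em The lower bound.}
Consider a one-letter scheme with distortion at most $2D$. Given $U$, a non-null query consists of the three most likely letters with probability $1/\binom Q3$. By Lemma \ref{lem:excl}, the decoder then names $X$ with probability at least $c(t)\mu_3(U)$. Thus $\Expt\mu_3(U)\le2D\binom Q3/c(t)$, whatever the value of $\alpha$. Fix $D\in(0,1)$ so small that this implies $Q\,\Expt\mu_3(U)\le1/\log Q$. Then (\ref{eq:top}) gives $I(X;U)\ge\log Q-4$. By (\ref{eq:bin}) and (\ref{eq:chi}),
\[
R^{(1)}_\cS(2D)\ge\tfrac12\log Q-5.
\]
In an $\ell$-letter scheme with distortion at most $2D$, some position $i$ has distortion at most $2D$. Let $X^\pm$ denote the other letters. By the chain rule,
\[
I(X^\ell;U|B^\ell)\ge I(X_i;U|X^\pm B^\ell)=I(X_i;UX^\pm|B_i).
\]
A decoder that knows $(U,X^\pm)$ can prepare the other systems and draw the other queries itself. Hence $R^{(\ell)}_\cS(2D)\ge R^{(1)}_\cS(2D)/\ell\ge A$ for $\ell\le\ell_0$.

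\medskip\noindent{\em The upper bound.}
For each block of $m$ letters the encoder sends their sum $b\in\mathbb{Z}_Q$. Suppose that exactly one query in the block is non-null, say the last. Let $\zeta=e^{2\pi\mathrm{i}/Q}$ and $w_z=t/Q+(1-t)\mathbf{1}\{z=0\}$. Comparing inner products shows that, up to an isometry,
\[
\ket{\psi_x}=\sum_{z\in\mathbb{Z}_Q}\sqrt{w_z}\,\zeta^{zx}\ket z.
\]
On the first $m-1$ systems, the decoder measures the differences $\delta_j=z_j-z_1$ of the basis labels. The law of the outcome does not depend on the source. Up to a global phase, the remaining state is
\[
\sum_z\sqrt{w'_z}\,\zeta^{z(b-x_m)}\ket z,\qquad
w'_z=\frac{\prod_{j<m}w_{z+\delta_j}}{\sum_{z'}\prod_{j<m}w_{z'+\delta_j}}\ge(t/Q)^{m-1}\ge\nu .
\]
As $x_m$ varies, these states have a circulant Gram matrix $G$ with eigenvalues $Qw'_z\ge\nu$. Thus $G'=(G-\nu I)/(1-\nu)$ is a Gram matrix of unit vectors. Moreover, $G$ is the entrywise product of $G'$ and the matrix with unit diagonal and all other entries $1-\nu$. After an isometry, each state is therefore a tensor product whose second factors have pairwise inner products $1-\nu$.

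The decoder keeps this second factor together with $\psi_{x_m}$. The inner products are now $(1-t)(1-\nu)=1/2$, and Lemma \ref{lem:excl} answers the query without error. A letter can thus incur distortion only if both its query and another query in its block are non-null. The expected distortion is at most $m\alpha^2/\alpha=m\alpha$, and the rate is $(\log Q)/m\le1/A$.

Taking $\alpha=D/m$, and applying Lemma \ref{lem:query} with $\eta=D$, completes the proof. \hfill$\square$

\section{Conclusion}

We showed that the Wyner-Ziv rate-distortion function with quantum side information is not additive, and that separate encoding of two independent sources can cost a factor arbitrarily close to the extreme value two. The question of Luo and Devetak therefore has a negative answer for every additive formula, and for every finite-letter version of their own expression. The same holds for multistage coding with degraded quantum side informations. These results do not exclude a computable characterization of some other, non-additive kind. The alphabets in our examples are also very large, and we do not know whether one letter suffices for a binary source with a qubit of side information under Hamming distortion.

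\appendix
\section{Proof of Lemma \ref{lem:query}}

The decoder is made to prove which query it received. Let $E=(E_y)_y$ be a table of independent keys, uniform on $I_J$ and independent of $(X,B,Y)$. The source letter of $\cS'$ is $(X,E)$, and its side information is $(B,Y,E_Y)$, with $(Y,E_Y)$ stored in an orthonormal basis. A reconstruction is a triple $(y',e,\hat x)$ with $\hat x$ allowed for $y'$. Its distortion is $d(X,y',\hat x)$ if $e=E_{y'}$, and is $d_{\max}=\max d$ otherwise. A code for $\cS$, or for a product, is converted by ignoring $E$ at the encoder and reporting $(Y,E_Y,\hat X)$ at the decoder.

Conversely, take an $\ell$-letter scheme for $\cS'$ with auxiliary variable $U$ and distortion at most $D$. Omitting the superscript $\ell$, its information is
\begin{equation}\label{eq:split}
I(XE;U|BYE_Y)=I(E;U|BYE_Y)+I(X;UE|B),
\end{equation}
by the chain rule and the independence of $E$, $Y$ and $(X,B)$. Since $R^{(\ell)}_\cS\le\log|\mathcal{X}|$, we may assume that (\ref{eq:split}) is at most $\ell\log|\mathcal{X}|$.

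Let $E_i^-$ be table $i$ without its entry at $Y_i$, and let $(Y_i',e_i,\hat X_i)$ be output $i$. Given the queries, the $E_i^-$ are independent of each other and of $(B,E_Y)$. By data processing, the first term on the right of (\ref{eq:split}) is at least $\sum_iI(E_i^-;Y_i'e_i|Y^\ell)$. Let $p_i$ be the probability that $Y_i'\ne Y_i$ and yet $e_i$ is the correct key for $Y_i'$. Applying (\ref{eq:fano}) with $\theta=1/J$, for each value of the queries, gives
\[
\frac1\ell\sum_ip_i\le\frac{\log|\mathcal{X}|+1}{\log J}.
\]

For $\cS$, use the auxiliary variable $(U,E^\ell)$. Its information is the last term of (\ref{eq:split}), which is no larger than the whole. Run the given decoder, and output $\hat X_i$ if $Y_i'=Y_i$ and any allowed symbol otherwise. The distortion at position $i$ can exceed that in $\cS'$ only on the event of probability $p_i$, and then by at most $d_{\max}$. For large $J$ the average excess is at most $\eta$. \hfill$\square$

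\section{The Converse for the First Source}

\subsection{Proof of Lemma \ref{lem:pauli}}

Let $w:V\to\mathbb{R}$ have $w(0)=0$. Put $W=\sum_vw(v)P_v$ and $W_C=\sum_{v\in C}w(v)P_v$. We first show that, for a uniformly chosen context,
\begin{equation}\label{eq:four}
\Expt\Tr W_C^4\le\frac{14}{q}\|w\|_2^4+\|w\|_4^4 .
\end{equation}
There are $\prod_{i=1}^k(2^i+1)$ contexts, and $\prod_{i=1}^{k-j}(2^i+1)$ of them contain a given isotropic subspace of dimension $j$. The probability $p_j$ of containing it thus satisfies $p_1\le1/q$, $p_2\le2/q^2$ and $p_3\le8/q^3$.

Expand $\Expt\Tr W_C^4$. The quadruples $(v_1,\ldots,v_4)$ that contribute are nonzero, pairwise orthogonal under $[\cdot,\cdot]$, and have zero sum. Each contributes the term
\[
w(v_1)w(v_2)w(v_3)w(v_4)\Tr P_{v_1}P_{v_2}P_{v_3}P_{v_4}
\]
times $p_j$, where $j$ is the dimension of its span. If the four vectors are distinct, then $j=3$. Otherwise they form two equal pairs $u,u,v,v$ in some order, and the term is $qw(u)^2w(v)^2\ge0$. Let $S$ be the sum of all the terms, without the factors $p_j$. Then
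\begin{equation}\label{eq:S}
\Expt\Tr W_C^4\le p_3S+3p_2q\|w\|_2^4+p_1q\|w\|_4^4.
\end{equation}

To bound $S$, write the quadruple as $(u,u+a,v,v+a)$. Pairwise orthogonality means $[u,a]=[v,a]=[u,v]=0$. If $[u,a]=0$, define the real number $g_a(u)$ by $w(u)w(u+a)P_uP_{u+a}=g_a(u)P_a$. Otherwise put $g_a(u)=0$. Then
\begin{align*}
S&=\frac q2\sum_a\Big(\sum_ug_a(u)\Big)^2+\frac q2\sum_a\sum_{u,v}(-1)^{[u,v]}g_a(u)g_a(v)\\
&\stackrel{(a)}{\le}\frac12\Tr W^4+\frac{q^2}2\sum_{a,u}g_a(u)^2
\ \stackrel{(b)}{\le}\ q^2\|w\|_2^4 .
\end{align*}
Step (a) uses two facts. Anticommuting pairs cancel in $W^2$, so $W^2=\sum_a\sum_ug_a(u)P_a$. Also, $((-1)^{[u,v]})$ is a Hadamard matrix of order $q^2$, so it has norm $q$. Step (b) uses $\Tr W^4\le(\Tr W^2)^2=q^2\|w\|_2^4$ and $|g_a(u)|\le|w(u)w(u+a)|$. Substituting in (\ref{eq:S}) proves (\ref{eq:four}).

Now take $w(v)=f(P_v)$ for $v\ne0$. The selected vector $\varphi$ is an eigenvector of $W_C$ with eigenvalue $\bra\varphi W\ket\varphi$. Hence
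\[
\|w\|_2^2=(q+1)\,\Expt\bra\varphi W\ket\varphi\le(q+1)\big(\Expt\Tr W_C^4\big)^{1/4}.
\]
If $\|w\|_2^2\ge q$, then $\|w\|_4^4\le\|w\|_2^2\le\|w\|_2^4/q$ because $|w|\le1$, and (\ref{eq:four}) gives $\|w\|_2^2\le(q+1)^2\sqrt{15/q}$. This bound is also true if $\|w\|_2^2<q$. Dividing by $q^2-1$ proves the lemma, since $f(-P)=-f(P)$ and $\sqrt{15}\,(q+1)/(q-1)\le5$ for $q\ge8$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:hash}}

By Lemma \ref{lem:pauli}, each set $T_j=\{P:f_j(P)>\beta\}$ has density at most $\theta=5/(\beta^2\sqrt q)$ in $\cP$. The choice of $k$ ensures that $k/4\ge\log5+1/\beta+2\log(1/\beta)$, which is equivalent to $2\theta^\beta\le q^{-\beta/4}$. A letter with average score above $2\beta$ has $h_j(x)\in T_j$ for at least $\beta K$ indices $j$. Call a letter with this last property {\em covered} by $(T_1,\ldots,T_K)$.

Draw all values $h_j(x)$ independently and uniformly. For fixed sets of density at most $\theta$, the letters are covered independently, each with probability at most
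\[
2^K\theta^{\beta K}\le q^{-\beta K/4}\le Q^{-2}.
\]
The probability that $L$ or more letters are covered is then at most $Q^LQ^{-2L}$. There are at most $2^{K|\cP|}=2^L$ choices of the sets, and $(2/Q)^L<1$. So some choice of the maps works for all sets at once. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:one}}

Consider any $U$ generated from $X^n$, and any decoder with distortion at most $D$. Put $U_i=(U,X_1,\ldots,X_{i-1})$. The states $\psi_x$ are pure, so $I(X;B)=\chi$ and
\begin{equation}\label{eq:budget}
\sum_{i=1}^nI(X_i;B^n|U_i)=I(X^n;B^n|U)=H(B^n|U)\le n\chi.
\end{equation}
Let $\xi_i$ be the state of $(U_i,X_i,B^n)$. Let $\tilde\xi_i$ be the state with the same law of $(U_i,X_i)$ in which $B^n$ is prepared from $U_i$ alone, in its conditional state given $U_i$. The relative entropy of $\xi_i$ to $\tilde\xi_i$ is $I(X_i;B^n|U_i)$. Pinsker's inequality, concavity of the square root and (\ref{eq:budget}) give
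\[
\frac1n\sum_i\frac12\|\xi_i-\tilde\xi_i\|_1\le\sqrt\chi .
\]

Averaged over all queries, the distortion at position $i$ is the expectation of an operator on $(U_i,X_i,B^n)$ that lies between $0$ and $I$. Indeed, the penalty $q+1$ can occur only when the context contains the label of $h_j(X_i)$, which has probability $1/(q+1)$. Running the same decoder on the states $\tilde\xi_i$ therefore gives average distortion at most $D+\sqrt\chi$.

Under $\tilde\xi_i$, and given $U_i=u$, the answer to each query $(j,C)$ is independent of $X_i$. The decoder thus defines $K$ rules. If their scores are $f_1,\ldots,f_K$, the expected distortion for the letter $x$ is
\[
\frac12\Big(1-\frac1K\sum_jf_j(h_j(x))\Big).
\]
By Lemma \ref{lem:hash}, this is at least $\frac12-\beta\ge\frac14$ for all $x$ outside a list $\cL_i(u)$ of fewer than $L$ letters. Consequently
\[
\frac1n\sum_i\Pr\{X_i\notin\cL_i(U_i)\}\le4(D+\sqrt\chi).
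\]
The letters are independent, so (\ref{eq:fano}) with $\theta=L/Q$ yields
\[
I(X^n;U)=\sum_iI(X_i;U_i)\ge n\big[(1-4D-4\sqrt\chi)\log(Q/L)-1\big].
\]
The lemma follows from (\ref{eq:bin}). \hfill$\square$

\section{The Converse for the Second Source}

The states $\sigma_x$ carry too much information for the previous argument. We instead replace them by a classical Gaussian observation that cannot make rare outcomes much more frequent. Define
\[
Z_{j,v}=\Tr\big[\tau(h_j(X))P_v\big]+\sqrt\beta\,N_{j,v},\qquad j\in I_K,\ v\in V\setminus\{0\},
\]
where the $N_{j,v}$ are independent standard normal variables. For each $j$, exactly one of the means is nonzero, and its magnitude is $1-\beta$. Comparing with the law of the noise alone,
\begin{equation}\label{eq:Z}
I(X;Z)\le K\frac{(1-\beta)^2}{2\beta}\log e\le\frac K\beta .
\end{equation}
Let $Z^n$ be obtained by passing $X^n$ memorylessly through this channel.

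\begin{lemma}\label{lem:classical}
For every $n$ and every measurement $\{\Lambda_a\}$ with $s$ outcomes on $B^n$, there is a randomized function of $Z^n$ that outputs $a$ with probability at most
\[
s\Tr\big[(\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n})\Lambda_a\big]
\]
given $X^n=x^n$, for all $a$ and all $x^n$.
\end{lemma}

\pf{Lemma \ref{lem:classical}}
Consider one factor, with state $\tau=\tau(P)$ and observations $(Z_v)_{v\ne0}$. For a complex matrix $O=\sum_vo_vP_v$, put
\[
\Phi(O)=o_0+\sum_{v\ne0}o_vZ_v.
\]
This linear map does not depend on $P$, and $\Phi(I)=1$. Given $P$, the mean of $\Phi(O)$ is $\bar o=\Tr\tau O$. Moreover,
\begin{align*}
\Tr\tau O^\dagger O&=|\bar o|^2+\Tr\tau(O-\bar oI)^\dagger(O-\bar oI)\\
&\stackrel{(a)}{\ge}|\bar o|^2+\frac\beta q\Tr(O-\bar oI)^\dagger(O-\bar oI)\\
&\stackrel{(b)}{\ge}|\bar o|^2+\beta\sum_{v\ne0}|o_v|^2=\Expt\big[|\Phi(O)|^2\,\big|\,P\big],
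\end{align*}
where (a) holds because $\tau\ge\beta I/q$, and (b) by the orthogonality of the Pauli operators. So, for every $P$, the map $\Phi$ is a contraction from the matrices with inner product $\Tr\tau O^\dagger O'$ into the $L^2$ space of the observations.

A tensor product of Hilbert space contractions is a contraction. Given $x^n$, both the quantum state and the law of $Z^n$ are products over the $nK$ factors. With $\sigma=\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n}$, the functions $g_a=\Phi^{\otimes nK}(\Lambda_a)$ of $Z^n$ therefore satisfy
\[
\Expt\big[|g_a|^2\,\big|\,x^n\big]\le\Tr\sigma\Lambda_a^2\le\Tr\sigma\Lambda_a .
\]
They also satisfy $\sum_ag_a=1$, so that $\sum_a|g_a|^2\ge1/s$. Output $a$ with probability $|g_a|^2/\sum_{a'}|g_{a'}|^2$, which is at most $s|g_a|^2$. \hfill$\square$

\pf{Lemma \ref{lem:two}}
Consider any $U$ generated from $X^n$, and a decoder whose distortions $D_i$ average to at most $D$. Generate $Z^n$ independently of $U$ given $X^n$. Fix a position $i$. For each value of $(U,Y_i)$, averaging over the other queries and ignoring the other outputs leaves a measurement with $s$ outcomes. It names $X_i$ with overall probability $D_i/\Gamma$. By Lemma \ref{lem:classical}, a randomized function of $(U,Z^n,Y_i)$ names an element of $Y_i$ that equals $X_i$ with probability at most $sD_i/\Gamma$.

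Given $(U,Z^n)$, the query consists of the $s$ most likely values of $X_i$ with probability $1/\binom Qs$. In that case any answer equals $X_i$ with probability at least $\mu_s(U,Z^n)$. Hence
\[
Q\,\Expt\mu_s(U,Z^n)\le Q\binom Qs\frac{sD_i}{\Gamma}=D_i .
\]
It follows that
\begin{align*}
I(X^n;U)&\stackrel{(a)}{\ge}I(X^n;UZ^n)-nI(X;Z)\\
&\stackrel{(b)}{\ge}\sum_iI(X_i;UZ^n)-nK/\beta\\
&\stackrel{(c)}{\ge}n\big[(1-D)\log(Q/s)-1-K/\beta\big].
\end{align*}
Here (a) is due to the Markov chain $U\leftrightarrow X^n\leftrightarrow Z^n$, (b) to the independence of the letters and (\ref{eq:Z}), and (c) to (\ref{eq:top}).

Finally, $\tau(P)\le2I/q$ gives $H(B|X)\ge K(k-1)$, while $H(B)\le Kk$. Thus $I(X;B)\le K\le K/\beta$, and the lemma follows from (\ref{eq:bin}). \hfill$\square$

\end{document}
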